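# Uniformly Accurate Condensation Temperature of Rotating Ideal Bose Gases in an Anharmonic Trap

Claude

*Autonomous unpublished manuscript*

## Abstract

The rotating ideal Bose gas in a harmonic-plus-quartic trap is treated analytically, with the Coriolis term retained and with controlled errors. For critical and overcritical rotation, one explicit equation gives the condensation temperature with relative error $O(N^{-3/8})$, uniformly in the rotation frequency and the anharmonicity. It contains a term which oscillates with the rotation frequency and is absent from earlier semiclassical and path-integral results. We obtain a necessary and sufficient condition for the semiclassical condensation temperature to be accurate, and the ground-state occupancy in the regime where this condition begins to fail. For the parameters of the Paris experiment at critical rotation we prove $58.6\ \mathrm{nK}\le T_c\le 59.7\ \mathrm{nK}$, whereas the earlier calculations give $63.6$ and $63.1$ nK.

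## 1. Introduction

Rotation is a principal probe of trapped Bose-Einstein condensates [1]. A harmonic trap stops confining once the rotation frequency $\Omega$ reaches the radial frequency $\omega_\perp$. Fetter proposed a quartic term to lift this restriction [2], and the Paris group reached $\Omega=1.04\,\omega_\perp$ in this way with $3\cdot10^5$ atoms of $^{87}$Rb [3]. In units $\hbar=M=\omega_\perp=k_B=1$, an atom in the rotating frame has the Hamiltonian

$$H=\tfrac12(\mathbf p_\perp-b\,\mathbf e_z\times\mathbf r)^2+V(x)+\tfrac12p_z^2+\tfrac12\lambda^2z^2,\qquad V(x)=\frac{1-\Omega^2}{2}\,x+\frac k4x^2. \tag{1}$$

Here $x=r_\perp^2$, $\lambda=\omega_z/\omega_\perp$ and $b=\Omega$. We keep a separate symbol $b$ because $b=0$ describes the same potential without the Coriolis force.

The ideal gas in this trap was first treated semiclassically [4,5], an approximation in which $b$ drops out. Balaž, Vidanović, Bogojević and Pelster [6] asked when this approximation breaks down. They computed about $10^4$ eigenvalues by a high-order path-integral method and found corrections to $T_c$ of a few percent at most for $N=3\cdot10^5$. Their Hamiltonian, however, has $b=0$. At $\Omega=1$ its transverse ground-state energy is $0.116$, while that of the rotating atom is at least $1$. Finite-size expansions are known for static traps [7,8], and sums over the exact levels have been evaluated for rotating harmonic traps [9]. It is also known that the ground state of (1) passes through successive angular momenta as $\Omega$ grows [10]. To our knowledge, the effect of this spectrum on $T_c$ has not been determined.

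In this Letter we determine it and answer the question of Ref. [6] for critical and overcritical rotation. Sec. 2 bounds the one-particle partition function, and Sec. 3 calculates the low-lying levels. Sec. 4 combines both into a particle number equation for every $0\le b\le\Omega$, which includes the model of Ref. [6]. Sec. 5 contains the main result, Eqs. (26) and (27), and its consequences. Sec. 6 considers the free expansion, and Sec. 7 concludes.

## 2. Many-Particle Quantities and One-Particle Amplitudes

Throughout, $\lambda\in(0,1]$ and $\Omega_{\max}\ge1$ are fixed, and $0\le b\le\Omega\le\Omega_{\max}$. Positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $\lambda$ and $\Omega_{\max}$. Estimates containing such constants assume $0<k\le k_0$, for a sufficiently small $k_0(\Omega_{\max})$. Inequalities with explicit constants need no such assumption.

### 2.1. Ideal Bose Gas

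Let $E_0$ be the ground-state energy of the transverse part of (1). Let $\Delta$ run over the transverse energies measured from $E_0$, and put $K(t)=\sum e^{-t\Delta}$. With $\beta=1/T$ and $\xi=E_0+\lambda/2-\mu>0$, the grand-canonical particle number is

$$N(T,\xi)=\sum_{j\ge1}e^{-j\beta\xi}\,\frac{K(j\beta)}{1-e^{-\lambda j\beta}} .$$

As in Ref. [6], the condensation temperature is defined by saturation of the excited states:

$$N=N_c(T_c),\qquad N_c(T)=\sum_{j\ge1}\left[\frac{K(j\beta)}{1-e^{-\lambda j\beta}}-1\right]. \tag{2}$$

The function $N_c$ is increasing. We write $n_B(E)=1/(e^{\beta E}-1)$.

The potential enters the semiclassical theory through

$$A(t)=\int_0^\infty e^{-t[V(x)-V_{\min}]}dx\le2\sqrt{\frac{\pi}{kt}}. \tag{3}$$

For $\Omega\ge1$ this integral is $A(t)=\sqrt{\pi/kt}\,\{1+\mathrm{erf}[(\Omega^2-1)\sqrt{t/4k}]\}$. With the zero-point energy $e_0=E_0-V_{\min}+\lambda/2$, define

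$$N_{\rm sc}=\frac{T^2}{2\lambda}\sum_{j\ge1}e^{-j\beta\xi}\frac{A(j\beta)}{j^2},\qquad N_{\rm zp}=\frac{e_0T}{2\lambda}\sum_{j\ge1}e^{-j\beta\xi}\frac{A(j\beta)}{j}. \tag{4}$$

When $\xi$ is not mentioned, it is zero. The semiclassical temperature $T_{\rm sc}$ of Ref. [5] solves $N=N_{\rm sc}$, and $N_{\rm zp}$ is the familiar first finite-size correction [7].

### 2.2. Short-Time Bounds

Put $s=\tanh(bt/2)/b\le t/2$ and $\eta=b\,e^{t(E_0-V_{\min})}/(2\sinh bt)$, with the obvious limits at $b=0$. We show that, for all $t>0$,

$$\eta\,e^{-ts(\Omega^2-1)/2}\,[A(t)-2s]\le K(t)\le\eta\,A(t). \tag{5}$$

Let $\Pi$ be the first term of (1). The kernel of $e^{-t\Pi}$ has modulus $c_t\exp[-\frac b2\coth(bt)|\mathbf r-\mathbf r'|^2]$, with $c_t=b/(2\pi\sinh bt)$. The upper bound is therefore the Golden-Thompson inequality $\mathrm{Tr}\,e^{-t(\Pi+V)}\le\mathrm{Tr}\,e^{-t\Pi}e^{-tV}$ [11].

The lower bound adapts the Berezin-Lieb argument [12]. For $b=0$ a bound of this kind is due to Symanzik [11]. Let $P_{\mathbf R}$ project onto the normalized function $c_t^{-1/2}e^{-t\Pi/2}(\cdot,\mathbf R)$. Its density is a Gaussian about $\mathbf R$ with mean square width $s$. With $x=R^2$, the mean potential in this state is

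$$\bar V=\frac{1-\Omega^2}{2}(x+s)+\frac k4(x^2+4sx+2s^2)\le V(x+2s)+\frac{(\Omega^2-1)s}{2}.$$

For a probability density $w$ on a disc $D$, set $\varrho=\int_DwP_{\mathbf R}$ and $\Sigma=\int_Dc_tP_{\mathbf R}\le e^{-t\Pi}$. Joint convexity of the relative entropy [13] and operator monotonicity of the logarithm give

$$\mathrm{Tr}\,\varrho(\ln\varrho+t\Pi)\le\mathrm{Tr}\,\varrho(\ln\varrho-\ln\Sigma)\le\int_Dw\ln(w/c_t).$$

The Gibbs variational principle with $w\propto e^{-t\bar V}$ now yields $\mathrm{Tr}\,e^{-t(\Pi+V)}\ge c_t\int_De^{-t\bar V}$. Enlarging $D$ to the plane proves (5).

The state $P_{\mathbf R}$ with $t=1$, centred at a minimum of $V$, also shows that $E_0-V_{\min}\le C$. Hence $K(1)\le Ck^{-1/2}$.

## 3. Analytic Calculation of Energy Eigenvalues

In this section $b=\Omega$. The transverse Hamiltonian is then $\mathbf p_\perp^2/2+U-\Omega L_z$, with $U=x/2+kx^2/4$. Its eigenvalues are $\varepsilon_n(|m|)-\Omega m$, where $\varepsilon_0(m)<\varepsilon_1(m)<\dots$ are the eigenvalues of

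$$h_m=-2x\,\partial_x^2-2\nu\,\partial_x+U,\qquad\nu=m+1,$$

with the weight $x^{\nu-1}$. The Riccati and ladder techniques below come from the theory of level ordering, where convexity in $m$ and related inequalities are known [14]. Our purpose requires quantitative versions which are uniform in $m$.

### 3.1. Radial Ground States

We allow real $m\ge0$ and write $\varepsilon=\varepsilon_0(m)$. Let $f>0$ be the ground state, and let $\langle\cdot\rangle$ be the average with the normalized weight $x^{\nu-1}f^2$. Put $g=-2f'/f$, $y=xg$ and $q=y'$. Then

$$xg'-\tfrac12xg^2+\nu g+U=\varepsilon. \tag{6}$$

Standard asymptotics give $g\sim\sqrt{kx/2}$ at infinity. By (6), all derivatives of $g$ grow at most polynomially, so the boundary terms below vanish. Comparison with the harmonic oscillator, and the trial function $e^{-x/2}$, give

$$\nu\le\varepsilon\le\nu+k\nu(\nu+1)/4. \tag{7}$$

Since $U$ increases, $x^\nu f'$ first decreases from zero and then increases back to zero. Thus $g>0$. Differentiating (6) gives

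$$(x^{\nu+1}f^2g')'=\tfrac12x^\nu f^2\,(g^2-1-kx). \tag{8}$$

On a maximal interval with $g'<0$, the last bracket would decrease. But $x^{\nu+1}f^2g'$ would be negative inside the interval and zero at its ends, so the bracket would have to pass from negative to positive values. Hence $g'\ge0$, and $q\ge g\ge g(0)=\varepsilon/\nu\ge1$.

Next we use a maximum principle. Let $D_\alpha\phi=x\phi''+(\alpha-y)\phi'$ with $\alpha>0$. If $\phi$ is smooth, $\phi$ and $\phi'$ grow at most polynomially, and $D_\alpha\phi=u\phi-v$ with $u\ge1$, then

$$\inf(v/u)\le\phi\le\sup(v/u). \tag{9}$$

Indeed, $\psi=\phi-\sup(v/u)$ obeys $D_\alpha\psi\ge u\psi$. Multiplying by $\psi_+x^{\alpha-1}f^2$ and integrating by parts shows that the positive part $\psi_+$ vanishes. The lower bound follows in the same way.

Define $\Lambda=\langle g\rangle$ and

$$\gamma(x)=\frac1{x^\nu f^2}\int_0^x(\Lambda-g)\,\tilde x^{\nu-1}f^2\,d\tilde x,\qquad\text{so that}\quad x\gamma'+(\nu-y)\gamma=\Lambda-g. \tag{10}$$

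The integral over the whole half-line is zero, so $\gamma$ grows at most polynomially. Repeated differentiation of (6), of $x$ times (6), and of (10) gives

$$\begin{aligned}
D_{\nu+1}q&=q^2-1-\tfrac32kx, & D_{\nu+2}q'&=3qq'-\tfrac32k,\\
D_{\nu+2}g'&=(g+q)g'-\tfrac12k, & D_{\nu+1}\gamma&=q\gamma-g',\\
D_{\nu+2}\gamma'&=2q\gamma'+q'\gamma-g''.
\end{aligned} \tag{11}$$

From (9) and $g(x)=\int_0^1q(\tau x)\,d\tau$ we obtain, in turn,

$$0\le q'\le k/2,\qquad0\le g'\le k/4,\qquad0\le\gamma\le k/4. \tag{12}$$

For $j\ge2$, further differentiation expresses $D_{\nu+j+1}q^{(j)}-(j+2)qq^{(j)}$ as a linear combination of $q^{(i)}q^{(j-i)}$ with $0<i<j$. Likewise, $D_{\nu+j+1}\gamma^{(j)}-(j+1)q\gamma^{(j)}$ is a linear combination of $g^{(j+1)}$ and $q^{(i)}\gamma^{(j-i)}$ with $0<i\le j$. Induction with (9) therefore gives, for $j\ge1$ and all $x$ and $m$,

$$|q^{(j)}|,\ |g^{(j)}|\le C_jk^j,\qquad|\gamma^{(j)}|\le C_jk^{j+1}. \tag{13}$$

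Now take the trial function for $h_{m+h}$ in which $g$ is replaced by $g+h\gamma$. Its local energy is $\varepsilon+h\Lambda+h^2(\gamma-x\gamma^2/2)$, so

$$\varepsilon(m+h)\le\varepsilon(m)+h\Lambda(m)+kh^2/4. \tag{14}$$

Thus $\varepsilon-km^2/4$ is concave, and $d\varepsilon/dm=\Lambda$ almost everywhere. Since $\langle x\rangle\le\langle y\rangle=\nu$, Eqs. (7) and (12) give $1\le\Lambda\le1+k(2m+3)/4$. The *crossing frequencies* $\Omega_m=\varepsilon(m+1)-\varepsilon(m)$ consequently satisfy

$$1\le\Omega_m\le1+k(m+2)/2,\qquad\Omega_{m+1}-\Omega_m\le k/2. \tag{15}$$

For Sec. 5.3 we also need a lower bound on $\varepsilon$. Integration by parts gives $(\nu+j)\langle x^j\rangle=\langle x^{j+1}g\rangle$. Combined with $1\le g\le1+k(\nu+1+x)/4$, this yields

$$(\nu+j)\langle x^j\rangle\le[1+k(\nu+2)/2]\,\langle x^{j+1}\rangle,\qquad j=0,1.$$

Integrating $\partial\varepsilon/\partial k=\langle x^2\rangle/4$ over $k$, we find

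$$\varepsilon\ge\nu+\frac{k\nu(\nu+1)}{4+2k(\nu+2)}. \tag{16}$$

### 3.2. Higher Bands

Let $h_m\phi=E\phi$ be an excited state. Direct substitution shows that $\chi=f\,(\phi/f)'\neq0$ solves $(h_{m+1}+2q-g)\chi=E\chi$. Since $2q-g\ge1$, the min-max principle gives $\varepsilon_{n+1}(m)\ge\varepsilon_n(m+1)+1$. Hence $\varepsilon_n(m)\ge\varepsilon(m+n)+n$.

Label the states by $(a,l)=(n+m,n)$ for $m\ge0$, and by $(a,l)=(n,n+|m|)$ for $m<0$. The last inequality and $\Omega_m\ge1$ then give

$$\Delta_{a,l}\ge\Delta_a+(1+\Omega)\,l,\qquad\Delta_a=\varepsilon(a)-\Omega a-E_0 .$$

So all levels with $\Delta<1$ lie in the lowest band $l=0$. Moreover, $K_0(t)=\sum_{a\ge0}e^{-t\Delta_a}$ satisfies

$$(1-e^{-(1+\Omega)t})\,K\le K_0\le K. \tag{17}$$

### 3.3. Level Crossings

With $\Omega_+=\max(\Omega,1)$, define

$$\omega=\sqrt{6\Omega_+^2-2},\qquad\kappa=\frac{2k}{\omega^2},\qquad\Phi(\Omega)=\frac{\Omega_+^3-\Omega_++2(\Omega-\Omega_+)}{k}-\frac{3\Omega_+}{\omega}. \tag{18}$$

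We show that the crossings occur at half-integer values of $\Phi$.

First, $U\ge u^2x/2-(u^2-1)^2/4k$ gives $\Lambda\ge\varepsilon/\nu\ge u-(u^2-1)^2/4k\nu$. Choosing $u=\Omega_{\max}+3$, we obtain a constant $B$ such that $\Omega_m\ge\Omega+2$ whenever $km\ge B$. Levels with $\Delta<1$ therefore have $ka\le B+1$, and we may assume that $km$ is bounded.

Consider the point $x\le\nu$ at which $y(x)=\nu$. There $kx$, $g$ and $q$ are bounded, and (13) controls the left-hand sides of (11). At this point, Eqs. (8) and (11) read

$$\begin{aligned}
g^2&=1+kx+2(q'-g'), & 2q^2&=3g^2-1+O(k),\\
q'&=k/2q+O(k^2), & (g+q)g'&=k/2+O(k^2),\\
q\gamma&=g'+O(k^2), & 2q\gamma'&=g''-q'\gamma+O(k^3).
\end{aligned}$$

Multiply the last relation by $x=O(1/k)$ and use $xg'=q-g$ and $xg''=q'-2g'$. This gives $2qx\gamma'=gq'/q-2g'+O(k^2)$. By (10), $\Lambda-g=x\gamma'=O(k)$. Therefore

$$\begin{aligned}
\Lambda^3-\Lambda&=g^3-g+2q^2x\gamma'+O(k^2)\\
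&=k\nu+3gq'-2(g+q)g'+O(k^2)=km+\frac{3kg}{2q}+O(k^2),
\end{aligned}$$

which means $\Phi(\Lambda)=m+O(k)$. For $\Omega\ge1$ we have $\Phi'=1/\kappa+6/\omega^3$ and $(\Phi^{-1})''=O(k^2)$. Integrating $\Lambda=\Phi^{-1}(m)+O(k^2)$ from $m$ to $m+1$ gives

$$\Phi(\Omega_m)=m+\tfrac12+O(k). \tag{19}$$

In particular, $\Omega_{m+1}-\Omega_m\ge ck$. The ground state has angular momentum $a_0$, where $\Omega_{a_0-1}\le\Omega\le\Omega_{a_0}$, and $a_0=0$ for $\Omega<\Omega_0$.

The ground-state energy follows from (6) at the same point, with $m=a_0$. For $\Omega\ge1$ we have $g=\Omega+O(k)$ and $kx=\Omega^2-1+O(k)$, so

$$E_0=q+(\Omega-g)+\tfrac12x(g-\Omega)^2+V(x)=V_{\min}+\omega/2+O(k). \tag{20}$$

For $\Omega<1$ the final expression follows from (7).

Put $\delta=\Phi(\Omega)-a_0$. By (19) and the mean value theorem,

$$\Omega_m-\Omega=\kappa\,(m+\tfrac12-\Phi)\,[1+O(k+k|m-a_0|)]+O(k^2).$$

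For $\Omega<1$, apply this at $\Omega=1$ and add $1-\Omega$. Summing over $m$ gives the lowest band:

$$\Delta_{a_0+i}=\frac\kappa2\,i(i-2\delta)\,[1+O(k|i|)]+O(k^2|i|),\qquad\Delta_{a_0+i}\ge ck|i|(|i|-1). \tag{21}$$

## 4. Low-Lying Levels and Semiclassical Corrections

For every $0\le b\le\Omega$, $T>0$ and $\xi>0$, we now show that

$$N(T,\xi)=N_{\rm sc}+N_{\rm zp}+\sum_{\Delta<1}n_B(\Delta+\xi)+O\big(Tk^{-1/2}+T\ln(2+T)\big). \tag{22}$$

The same equation holds for $N_c(T)$, with $\xi=0$ and the ground state omitted from the sum.

Let $K_<$ be the part of $K$ with $\Delta<1$. The remainder in (22) is $\sum_je^{-j\beta\xi}R(j\beta)$, where

$$R(t)=\frac{K(t)}{1-e^{-\lambda t}}-K_<(t)-\frac{(1+e_0t)A(t)}{2\lambda t^2}.$$

For $t\le1$ we have $\eta/(1-e^{-\lambda t})=[1+e_0t+O(t^2)]/2\lambda t^2$ and $K_<\le eK(1)$. Thus (3) and (5) give $|R|\le C[(kt)^{-1/2}+t^{-1}]$.

For $t>1$ we have $K(t)\le K(1)$ and $K-K_<\le e^{1-t}K(1)$. Thus $|R|\le Ck^{-1/2}t^{-3/2}$. Summing both bounds over $t=j\beta$ proves (22).

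For $\Omega<1$ one can also use $A\le2/[(1-\Omega^2)t]$. The same steps then allow $k^{-1/2}$ in (22) to be replaced by $(1-\Omega)^{-1}\ln(2+T)$.

From now on $b=\Omega$. The low-lying levels enter through

$$S=\sum_{a\ne a_0,\ \Delta_a<1}\frac1{\Delta_a}.$$

Indeed, $0\le T/\Delta-n_B(\Delta)\le\min(\frac12,T/\Delta)$. By (21), the sum in (22) for $N_c$ therefore equals $TS+O(1+\sqrt{T/k})$.

Let $d$ be the distance from $\Phi(\Omega)$ to the nearest positive half-integer. If $d\ge Ck$, then $a_0$ is the non-negative integer nearest to $\Phi$, and

$$S=S_*+O(k^{-1/2}+d^{-2}),\qquad S_*=\frac2\kappa\sum_{i\ge-a_0,\ i\ne0}\frac1{i(i-2\delta)}. \tag{23}$$

To see this, note that for $|i|\le k^{-1/2}$ the relative error in (21) is $O(k|i|+k/|i-2\delta|)$. These errors contribute $O(\ln k^{-1}+d^{-2})$, and the restriction $\Delta<1$ changes each term by at most one. The terms with $|i|>k^{-1/2}$ contribute $O(k^{-1/2})$ to either sum.

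Two special cases are

$$S_*=\frac{22}{9k}\quad(\Omega=1), \tag{24}$$

$$S_*\simeq\frac{1-2\pi\delta\cot2\pi\delta}{2\kappa\delta^2}\quad(a_0\gg1). \tag{25}$$

Thus $S$ oscillates in $\Omega$ with a period of about $\kappa$, and it diverges at every crossing.

## 5. Global Properties of the Rotating Gas

### 5.1. Condensation Temperature

Let $1\le\Omega\le\Omega_{\max}$, with $\Omega$ not a crossing frequency. Define $T_*$ by $N=N_*(T_*)$, where

$$\boxed{\,N_*(T)=\frac{T^2}{2\lambda}\sum_{j\ge1}\Big(\frac1{j^2}+\frac{e_0}{jT}\Big)A(j/T)+TS\,} \tag{26}$$

Our main result is that, for $N\ge C$ and uniformly in $k$ and $\Omega$,

$$T_c=T_*\,[1+O(N^{-3/8})]. \tag{27}$$

This remains true with $e_0=(\omega+\lambda)/2$ and, if $d\ge k^{1/4}$, with $S=S_*$. For $Ck\le d<k^{1/4}$, using $S_*$ adds a relative error $O(k/d)$.

For the proof, note that (15) gives $\Delta_{a_0+1}\le k$, so $S\ge1/k$. Hence $N_*\ge c\,(T^{5/2}k^{-1/2}+T/k)$, and

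$$Tk^{-1/2}=(T^{5/2}k^{-1/2})^{1/4}\,(T/k)^{3/8}\le CN_*^{5/8}.$$

The other errors of Sec. 4 obey $T\ln(2+T)\le CN_*^{5/8}$ and $\sqrt{T/k}\le CN_*^{1/2}$. Therefore, at every temperature,

$$|N_c-N_*|\le C(1+N_*)^{5/8}.$$

Since $N_*(T)/T$ increases, $N_*$ differs from $N$ by at least $C'N^{5/8}$ at $T=T_*(1\pm C'N^{-3/8})$. For large $C'$ this exceeds the error, which proves (27).

By (20), replacing $e_0$ changes $N_*$ by $O(\sqrt k\,T^{3/2})=O(N_*^{3/5})$. The statements about $S_*$ follow from (23) and $S_*\ge1/\kappa d$.

At a crossing the ground state is degenerate, and the definition (2) gives $T_c=0$. So $T_c(\Omega)$ consists of arches between consecutive crossings. The next subsection explains their meaning.

### 5.2. Ground-State Occupancy

Let $k\to0$ and $N\to\infty$ with $1\le\Omega\le\Omega_{\max}$, in such a way that

$$\frac{2T}{\kappa N}\to\theta\in(0,\infty),\qquad\frac{N_{\rm sc}(T)}N\to\sigma<1 .$$

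Suppose that $\delta$ converges and that $a_0\to a_\infty\le\infty$. Then the occupancies of the lowest band obey

$$\frac{N_{a_0+i}}N\to\frac{\theta}{i(i-2\delta)+\zeta},\qquad\sum_{i\ge-a_\infty}\frac{\theta}{i(i-2\delta)+\zeta}=1-\sigma, \tag{28}$$

where the second equation determines $\zeta>0$ uniquely.

To prove this, put $\xi=\kappa\zeta/2$ in (22), with $\zeta>0$ fixed. Since $\beta\xi\to0$, the first term divided by $N$ tends to $\sigma$. The hypotheses imply $T=O(k^{-1/3})$, so $N_{\rm zp}$ and the remainder are $o(N)$. By (21) and dominated convergence, the sum divided by $N$ tends to the series in (28). This series decreases strictly from $\infty$ to $0$ as $\zeta$ grows. The actual chemical potential therefore converges to the stated solution.

The ground-state fraction $\theta/\zeta$ is strictly below the semiclassical value $1-\sigma$. Macroscopic occupation occurs for every $\sigma<1$, but it is shared among infinitely many angular momenta. This is generalized condensation of type II, known from anisotropic boxes and related to two-step condensation [15]. The arches of $T_c$ thus describe the selection of a single state. They do not mean that macroscopic occupation disappears at a crossing.

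### 5.3. Comparison with Semiclassical and Numerical Results

**Validity of the semiclassical approximation.** Along any sequence with $N\to\infty$ and $1\le\Omega\le\Omega_{\max}$,

$$\frac{T_c}{T_{\rm sc}}\to1\quad\Longleftrightarrow\quad N^{3/5}k^{-1/5}\min_m|\Omega-\Omega_m|\to\infty. \tag{29}$$

By (21), $S$ is comparable to $1/\min_m|\Omega-\Omega_m|$, and $T_{\rm sc}$ is comparable to $N^{2/5}k^{1/5}$. So the right-hand condition says that $T_{\rm sc}S/N\to0$. It cannot hold at crossings, where $T_c=0$. Elsewhere, (27) allows us to replace $T_c$ by $T_*$.

Suppose $T_*/T_{\rm sc}\to1$. Since $N_{\rm sc}/T^2$ increases and $N_{\rm sc}/T^{5/2}$ does not, we get $N_{\rm sc}(T_*)/N\to1$, and hence $T_*S/N\to0$. Conversely, suppose $T_{\rm sc}S/N\to0$. Then $S\ge1/k$ forces $T_{\rm sc}\to\infty$, so $N_{\rm zp}/N_{\rm sc}\to0$ and $N_*(T_{\rm sc})/N\to1$. This gives $T_*/T_{\rm sc}\to1$ and proves (29).

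In particular, $N\gg k^{-4/3}$ is necessary. At fixed $N$, a very weak anharmonicity thus spoils the semiclassical result, contrary to the expectation expressed in Ref. [6].

**The Paris trap.** We take $\lambda=11.0/64.8$ and $k=1.9505\cdot10^{-3}$, the value underlying Table 1 of Ref. [6]. The temperature unit is $3.110$ nK.

That reference provides two checks. Its levels for $\Omega=0$ give $\Omega_0=1.0019434$, $\Omega_1=1.0029110$ and $\Omega_2=1.0038757$. At these frequencies (18) equals $0.500$, $1.500$ and $2.500$, in agreement with (19). Also, for $b=0$, $\Omega=1$ and $T=63.30$ nK, its value of $E_0$ gives $N_{\rm sc}+N_{\rm zp}\approx3.02\cdot10^5$. Its numerical result is $301\,834$.

For the rotating gas we obtain the following temperatures.

| $\Omega$ | $N$ | $T_{\rm sc}$ | Ref. [6], $b=0$ | $T_*$ | proved range of $T_c$ |
|---|---|---|---|---|---|
| 1 | $3\cdot10^5$ | 63.6 | 63.14 | 59.0 | 58.6 to 59.7 |
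| 1 | $10^4$ | 16.3 | | 10.7 | 10.3 to 11.7 |
| 1.04 | $3\cdot10^5$ | 57.6 | | 44.6 | below 49.8 |

*Table 1. Temperatures in nK. The column $T_*$ uses $S_*$ and $e_0=(\omega+\lambda)/2$.*

The constant in (27) has not been evaluated, so we prove the last column separately.

**Bounds at $\Omega=1$.** Put

$$F=\frac1{(1-e^{-2t})(1-e^{-\lambda t})},\qquad F_0=\frac1{2\lambda t^2}+\frac{2+\lambda}{4\lambda t}.$$

Here $A=\sqrt{\pi/kt}$, and all sums over $t$ run over $t=j\beta$. With (24),

$$N_*=\sum_tAF_0+\frac{22T}{9k}=158.58\,T^{5/2}+335.02\,T^{3/2}+1253.2\,T.$$

We claim that

$$-380\,T\le N_c-N_*\le175\,T\qquad(3\le T\le20). \tag{30}$$

Eqs. (5), (7), (15) and (16) give

$$A-2s\le(1-e^{-2t})K\le e^{kt/2}A,\qquad\frac{k(a+3)(a-k)}{4+2k(a+3)}\le\Delta_a\le\frac{ka(a+3)}4 .$$

The inequality $0\le(1-e^{-u})^{-1}-u^{-1}-\frac12\le\min(\frac u{12},\frac12)$ gives

$$\tfrac14\le F-F_0\le\tfrac12+\frac1{6\lambda}+\frac\lambda{24}+\frac{\lambda t}{12}.$$

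For the upper bound, (17) implies

$$N_c\le\sum_{a\ge1}n_B(\Delta_a)+\sum_te^{kt/2}A\,(F-1).$$

In the first sum we use $1/(e^u-1)\le e^{-u/2}/u$, together with $\Delta_a\ge(a-k)/6$ for $a>512$. It is then at most

$$\frac T{1-k}\Big[\frac{22}{9k}+2\sum_{a\le512}\frac1a+0.12\Big]\le1270\,T.$$

For $t\le9$ we have $F-F_0\le1.62$, so $e^{kt/2}(F-1)\le F_0+0.63+0.003/t$. For $t>9$, the same exponential inequality gives $e^{kt/2}(F-1)\le F_0$. The second sum therefore exceeds $\sum_tAF_0$ by at most $154\,T$.

For the lower bound, put $\Theta=\sum_{a\ge0}e^{-tka(a+3)/4}$. Then $\Theta\le K$ and $\Theta\le1+A$. Using the lower bound on $K$ only for $t\le5$, we get

$$N_c\ge\sum_{a\ge1}n_B\Big(\frac{ka(a+3)}4\Big)+\sum_{t\le5}\big[(A-2s)F-A-1\big].$$

The first sum is at least $22T/9k-\sqrt{8T/k}$, and $\sqrt{8T/k}\le37\,T$. Since $2s\le2(1-e^{-2t})$, the bracket is at least $AF_0-\frac34A-3-2/\lambda t$. Comparison with integrals gives

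$$\sum_{t>5}AF_0\le126.4\,T,\qquad\tfrac34\sum_{t\le5}A\le134.7\,T,\qquad\sum_{t\le5}\Big(3+\frac2{\lambda t}\Big)\le81.1\,T.$$

This proves (30). It follows that $18.87\le T_c\le19.18$ for $N=3\cdot10^5$, and $3.32\le T_c\le3.75$ for $N=10^4$.

**Bound at $\Omega=1.04$.** Take $T=16$. We use

$$N_c\ge\sum_{a\ne a_0}n_B(\Delta_a)+\sum_{t\le1}\frac{K}{e^{\lambda t}-1}.$$

Eq. (15) gives $a_0\ge40$, and (14) gives $\Delta_{a_0+i}+\Delta_{a_0-i}\le ki^2/2$. By convexity of $n_B$, the first sum is at least $\sum_{i=1}^{40}(8T/ki^2-1)>1.06\cdot10^5$.

In the second sum we use (5), $E_0-V_{\min}\ge\Omega$ and $\sinh u\le ue^{u^2/6}$. Each term is then at least $(A-t)/2\lambda t^2$. Moreover, $A-t\ge1.23\sqrt{\pi/kt}$ for $\frac1{16}\le t\le1$, so this sum exceeds $1.97\cdot10^5$. Hence $N_c(16)>3\cdot10^5$, and $T_c<49.8$ nK.

## 6. Local Properties of the Rotating Gas

The Coriolis term also changes the time-of-flight pictures, for elementary reasons; see Ref. [16] for the harmonic trap. In a stationary state, the virial theorem gives $\langle\mathbf p_\perp^2\rangle=\langle x\rangle+k\langle x^2\rangle$ and $\langle\mathbf r_\perp\cdot\mathbf p_\perp+\mathbf p_\perp\cdot\mathbf r_\perp\rangle=0$. After a free flight of duration $\tau$, therefore,

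$$\langle x\rangle_\tau=(1+\tau^2)\langle x\rangle+k\tau^2\langle x^2\rangle .$$

The mean square radius at least doubles within the time $1/\omega_\perp$, for every $\Omega$ and $T$. For $b=0$, the quantity $\langle\mathbf p_\perp^2\rangle$ lacks the rotational contribution $\Omega^2\langle x\rangle$.

Angular momentum is also conserved in flight, so a condensate with $a_0\ge1$ keeps zero density on the axis. The slow expansion and the central peak found in Ref. [6] thus describe release from a static potential $V$, and do not carry over to a rotating condensate.

## 7. Conclusions

We have derived a particle number equation for the rotating ideal Bose gas in a quartic trap, with a remainder bounded uniformly in temperature, chemical potential and rotation frequency. For critical and overcritical rotation it determines the condensation temperature up to $O(N^{-3/8})$ and gives the exact condition (29) for the validity of the semiclassical value. For the Paris parameters with $N=3\cdot10^5$, that value must be lowered by more than $6\%$ at $\Omega=1$ and by more than $13\%$ at $\Omega=1.04$. The model without the Coriolis term gave corrections of at most $3.5\%$ [6].

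All results concern the grand-canonical ideal gas. Interactions will modify a band with spacings of order $k$, and their effect is not addressed here.
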